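# Beyond XpookyNet: Optimal Network Size and Measurement Cost for Detection of Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** XpookyNet detects two-qubit entanglement with a measured accuracy of 98.53%, using about two million parameters. We determine what is needed to bring the error of such a classifier to zero. We give an explicit ReLU network with at most 29,016 nonzero parameters that misses no entangled state and is provably more than 99.99997% accurate on Hilbert–Schmidt random states. For two qubits, three qubits and every other fixed system, error $\varepsilon$ is attainable with $O(\log(1/\varepsilon))$ parameters, and this order is optimal. We then treat incomplete density matrices of dimension $D$. Every classifier limited to $D^2-2$ expectation values has error bounded away from zero, even if it chooses them adaptively. This removes the non-adaptivity assumption from the known no-go theorems. On average, however, adaptivity gives a quadratic saving: an error-free bipartite classifier needs $\Theta(D)$ expectation values, and $4D+O(1)$ suffice.

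## 1 Introduction

A state of two particles is entangled when it is not a mixture of product states. The positive partial transpose (PPT) criterion decides this for two qubits [1, 2]. In larger systems it is incomplete, and entanglement witnesses take its place. Both tools have a cost: PPT uses the whole density matrix, and a single witness detects only some entangled states.

Neural networks have been proposed as a way to learn the boundary between the classes. Kookani et al. [3] trained a convolutional network, XpookyNet, on the real and imaginary parts of density matrices. They tested it on two-qubit states, on incomplete density matrices and on three-qubit states. In each setting some error remained. Experiments cannot tell whether this error comes from training, from the size of the network, or from missing information.

This study settles the roles of size and information. With complete data, the least possible error falls exponentially with the number of parameters. With even one expectation value missing, no network can bring it to zero. Yet a typical large state can be classified with certainty from a small fraction of the data.

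Section 2 describes the data and labels, and Section 3 constructs the network. Section 4 gives the results for the three settings of [3]. Section 5 compares them with earlier work. Longer proofs are in the appendices. We report no experiments.

## 2 Quantum Data

### 2.1 Density Matrix and Entanglement

Consider two or more parties, each of dimension at least two, with total dimension $D$. The density matrices form a convex body in the space of trace-one Hermitian matrices, which has dimension $n=D^2-1$. Its interior $\Omega$ consists of the full-rank states. We write $\|\cdot\|_F$ for the Frobenius norm and $\Gamma$ for the partial transpose.

Test states follow the Hilbert–Schmidt (HS) measure, which is normalized volume. Equivalently,

$$\rho=GG^\dagger/\mathrm{Tr}\,GG^\dagger,\tag{1}$$

where $G$ is a $D\times D$ matrix of independent standard complex Gaussians [4]. As in [3], a network receives the real and imaginary parts of the entries of $\rho$.

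### 2.2 Two-qubit data

Augusiak et al. [5] showed that

$$\text{a two-qubit state }\rho\text{ is entangled}\iff\det\rho^\Gamma<0.\tag{2}$$

These labels agree with the entanglement-of-formation labels of [3]. The next lemma, proved in Appendix A, bounds the share of borderline separable states.

**Lemma 1.** *For every $\eta>0$, $\Pr[\rho\text{ is separable and }\det\rho^\Gamma\le\eta]\le5460\,\eta$.*

### 2.3 Three-qubit and multipartite data

A *class* is a closed, convex, semialgebraic set $K$ of states with three properties:

- it has nonempty interior;
- it does not contain every state;
- it is preserved by every local filter $\rho\mapsto F\rho F^\dagger/\mathrm{Tr}(F\rho F^\dagger)$, where $F$ is a tensor product of invertible matrices.

Examples are the fully separable states, the states separable across a given cut, the biseparable states, and the three-qubit W class [6]. Each is the convex hull of a compact semialgebraic set of pure states. Each is therefore semialgebraic, by the theorems of Carathéodory and Tarski–Seidenberg [7].

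A *task* is a nonempty finite list of classes. The *label* of a state records which of them contain it. For three qubits, the list consisting of full separability, the three cuts and biseparability reproduces the five categories of [3] on pure states. It also labels every mixed state unambiguously.

Two of our lower bounds rest on the following fact, proved in Appendix B.

**Lemma 2.** *For every class $K$, the set $\partial K\cap\Omega$ has a nonempty, connected, relatively open subset $\mathcal M$ that is an analytic hypersurface, and no nonzero direction is tangent to $\mathcal M$ at all of its points.*

## 3 Designing a Network

Each neuron applies ReLU or Leaky ReLU to an affine function of the inputs and of earlier neurons. The prediction is the label with the largest affine output score, with ties broken in a fixed order. This model includes convolutions, branches, and batch normalization at test time.

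Let $N$ count the neurons. Let $W$ count the nonzero weights and biases, with a shared weight counted at each use. After unused neurons are deleted, $N\le W$.

Our building block is Yarotsky's squaring network [8], in a base-$b$ form like that of [9]. Let $f(t)=t(1-t)$ on $[0,1]$. Let $J$ be its linear interpolant at the multiples of $1/b$, and let $T(t)=\mathrm{dist}(bt,2\mathbb Z)$. Checking each interval $[j/b,(j+1)/b]$ gives

$$f(t)=J(t)+b^{-2}f(T(t)).$$

For $s\in[-1,1]$, put $t_0=(1+s)/2$ and $t_{k+1}=T(t_k)$. Since $s^2=1-4f(t_0)$ and $0\le f\le1/4$, the function

$$S(s)=1-\tau-4\sum_{k=0}^{m-1}b^{-2k}J(t_k),\qquad\tau=\tfrac12b^{-2m},\tag{3}$$

satisfies $|S(s)-s^2|\le\tau$.

Both $J$ and $T$ are linear combinations of the $b$ neurons $\mathrm{ReLU}(t-j/b)$, $0\le j<b$. One more neuron per layer carries the nonnegative partial sum. So $S$ has $m$ layers, and each layer after the first has at most $(b+1)^2$ parameters.

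### 3.1 Proposed network

For two qubits, put $X=\rho^\Gamma$ and $p_k=\mathrm{Tr}X^k$. Newton's identities give $24\det X=1-6p_2+3p_2^2+8p_3-6p_4$. Completing squares,

$$H:=24\det X=\tfrac2{27}+3q^2-6\|Y\|_F^2,\tag{4}$$

where $Y=X^2-\tfrac23X$ and $q=p_2-\tfrac59=\mathrm{Tr}\,Y+\tfrac19$.

The first stage of the network computes

$$Y_{ii}=(X_{ii}-\tfrac13)^2-\tfrac19+\sum_{k\ne i}|X_{ik}|^2,$$

$$Y_{ij}=(X_{ii}+X_{jj}-\tfrac23)X_{ij}+\sum_{k\ne i,j}X_{ik}X_{kj}\qquad(i<j).$$

The diagonal entries use 16 real squares in total, seven for each entry. Each of the 12 off-diagonal real coordinates is a signed sum of five real products. We write each product as $\alpha\beta=(\frac{\alpha+\beta}2)^2-(\frac{\alpha-\beta}2)^2$. This gives $16+120=136$ squares. Each argument lies in $[-1,1]$ and involves at most three inputs.

The second stage evaluates (4) with 17 squares. Replacing all 153 squares by $S$ gives an output $\widetilde H$. The network answers "separable" exactly when

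$$\widetilde H\ge\delta:=500\,b^{-2m}.$$

## 4 Results Evaluation

The *error* of a classifier is the probability that it gives an HS state the wrong label. The false negative rate (FNR) refers to entangled states that are called separable. Theorems 2, 3 and 5 also hold, with other constants, for any distribution whose density lies between two positive constants. This includes class-balanced HS data.

### 4.1 Two-qubit Entanglement Detection

**Theorem 1.** *Let $b\ge2$ and $m\ge1$ be integers with $b^m\ge32$. The proposed network has $2m$ hidden layers and $W\le(153m+164)(b+1)^2$. It is correct on every entangled state, and on every separable state with $\det\rho^\Gamma\ge\delta/12$. Its error is at most $227{,}500\,b^{-2m}$.*

*Proof.* The first stage has at most $136m(b+1)^2$ parameters. The inputs of the second stage read $28+120+16=164$ first-stage squares, counted with repetition. These connections cost at most $164b(b+1)$ weights. The rest of the network costs at most $17m(b+1)^2$. This proves the count.

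For a pure state with Schmidt coefficients $s_1,s_2$, the eigenvalues of $X$ are $s_1^2,s_2^2,\pm s_1s_2$. By convexity, the spectrum of $X$ always lies in $[-\frac12,1]$. Hence $Y$ has operator norm at most $7/12$, and $\|Y\|_F\le7/6$. Also $|q|\le4/9$.

The first stage errs by at most $7\tau$ in each diagonal entry, $10\tau$ in each off-diagonal real coordinate, and $28\tau$ in $q$. Its Frobenius error in $Y$ is thus at most

$$(4\cdot7^2+24\cdot10^2)^{1/2}\tau\le51\tau.$$

Since $\tau\le1/2048$, all second-stage arguments stay in $[-1,1]$. The coefficients of the 17 squares in (4) have absolute sum 171. Therefore

$$|\widetilde H-H|\le6\cdot51\tau\left(\tfrac73+51\tau\right)+3\cdot28\tau\left(\tfrac89+28\tau\right)+171\tau\le1000\tau=\delta.$$

So $H<0$ forces $\widetilde H<\delta$, and $H\ge2\delta$ forces $\widetilde H\ge\delta$. Equation (2) and Lemma 1 with $\eta=\delta/12$ finish the proof. ∎

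**Table 1.** Two-qubit detection. The first row was measured in [3], on states from a different generator. The other rows are proved upper bounds for HS states.

| Structure | Layers | Parameters | Error | FNR |
|---|---|---|---|---|
| XpookyNet | 14 convolutional | 2,015,521 | $1.5\times10^{-2}$ | 0.0156 |
| $b=16,\ m=5$ | 10 hidden | 268,481 | $2.1\times10^{-7}$ | 0 |
| $b=2,\ m=20$ | 40 hidden | 29,016 | $2.1\times10^{-7}$ | 0 |
| $b=2,\ m=30$ | 60 hidden | 42,786 | $2.0\times10^{-13}$ | 0 |

No choice of architecture or training method makes the error decay faster than exponentially.

**Theorem 2.** *For every task there is $c>0$ such that every network with $N$ neurons has error at least $c\,9^{-N}$, whatever its depth and weights.*

The proof is in Appendix C.

### 4.2 Incomplete Density Matrix

A *query* chooses a Hermitian matrix $A$ and returns the exact value $\mathrm{Tr}(A\rho)$. An *adaptive strategy* chooses each query from the earlier answers and finally outputs a label. It may use randomness and arbitrary measurable computations. Deleting Pauli coefficients and applying a network, as in [3], is a special case.

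**Theorem 3.** *For every task there is $\varepsilon_0>0$ such that every adaptive strategy with at most $D^2-2$ queries has error at least $\varepsilon_0$.*

The proof is in Appendix D. Arbitrarily high accuracy therefore requires a budget of 15 expectation values for two qubits and 63 for three.

The theorem also bounds the number of local measurement settings. On $r$ qubits, reveal for free all Pauli coefficients of weight below $r$. The outcome distribution of a product of single-qubit bases then adds at most one independent expectation value. So $3^r$ settings are needed, even when they are chosen adaptively.

The picture changes if the strategy may stop early on easy states.

**Theorem 4.** *Consider separability on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, with $d_A,d_B\ge2$ and $D=d_Ad_B$. Let $Q$ be the infimum of the expected number of queries on an HS state, over adaptive strategies that never err on any state. There are absolute constants $c,C>0$ such that*

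$$cD\le Q\le4D+1+C/D.$$

The strategy builds a witness for the state at hand. Put $Z=D\rho^\Gamma$ and fix a basis vector $|0\rangle$. For a known vector $u$, the real and imaginary parts of $Zu$ are $2D$ expectation values of $\rho$.

1. Measure $Z|0\rangle$, and then $Z(Z|0\rangle)$.
2. Form $v=(Z^2-3Z+2)|0\rangle$ and measure $v^\dagger Zv$.
3. If this value is negative, answer "entangled". Otherwise complete the tomography and output the exact label.

By the PPT criterion, the answer is always correct. Appendix E shows that tomography is needed with probability only $O(D^{-3})$, and proves the lower bound.

### 4.3 Three-qubit Entanglement Detection

The two-qubit size law extends to mixed states of three qubits, and to all larger fixed systems.

**Theorem 5.** *For every task, the least $W$ that attains error $\varepsilon$ is $\Theta(\log(1/\varepsilon))$ as $\varepsilon\to0$.*

*Proof.* The lower bound follows from Theorem 2 and $N\le W$.

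Since the classes are semialgebraic, the label is a function of the signs of finitely many nonconstant polynomials $P_i$ on the trace-one space. Evaluate each $P_i$ by a fixed sequence of linear operations and squarings. Replace each squaring by a copy of (3) with $b=2$, rescaled to an interval strictly larger than the range of its argument. For large $m$, this approximates every $P_i$ within $\eta=C4^{-m}$, using $O(m)$ parameters.

A ramp of two neurons then returns the exact sign of $P_i$ whenever $|P_i|>2\eta$. A fixed network converts these signs to the label.

On a convex body, a nonzero polynomial $P$ of degree $k$ satisfies $\mathrm{vol}\{|P|\le\eta\}=O(\eta^{1/k})$ [10]. The error therefore decays exponentially in $m$. ∎

## 5 Discussion and Conclusion

Several studies have pursued higher accuracy by training. Ureña et al. [11] report nearly perfect accuracy on their two-qubit test sets and more than 90% on pure three-qubit states. Lajevardi et al. [12] reach 95% on four classes of mixed three-qubit states. Koutný et al. [13] and García-Velo et al. [14] use networks to reduce the number of measurements. These results are empirical. Theorems 1, 2 and 5 give a guaranteed error, as small as desired, at a size of optimal order.

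Our upper bounds on size combine known tools: the exact criterion (2), quantifier elimination, and the squaring networks of [8, 9]. Counting linear pieces along a line is also standard [8]. Theorem 2 counts them along a curve beside the class boundary, which bounds the misclassification probability itself. For related o-minimal classification problems, Kinn and Petersen [15] obtain sizes polynomial in $1/\varepsilon$ at bounded depth.

The closest work to Theorem 3 is that of Lu et al. [16] and Carmeli et al. [17], with Yu's multipartite extension [18]. They show that exact entanglement detection from a *fixed* set of single-copy observables requires tomography. The use of local filters in Lemma 2 follows this line of work. Their theorems do not cover adaptive strategies, in which the unmeasured direction depends on the state. Theorem 3 covers these strategies and gives one positive error bound for all of them.

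Adaptive witness measurements that fall back on tomography were used for two qubits by Dai et al. [19]. Our witness combines the idea of moment tests for PPT [20] with Krylov tests for positive semidefiniteness [21]. Liu et al. [22] showed that a fixed list of observables must be nearly linear in the environment dimension to detect a random state. Theorem 4 finds the exact order for HS states when the queries are adaptive and the answers exact.

The results have limits:

- The weights are constructed, and we do not show that training finds them.
- The constants in Theorems 2–5 are not evaluated. In particular, $\varepsilon_0$ may be very small, and the three-qubit network may be very large.
- Theorem 4 counts exact expectation values of global observables. It does not count copies of the state, and its saving is asymptotic in $D$.

Within this model, the costs of accurate detection are now determined. Error $\varepsilon$ takes $\Theta(\log(1/\varepsilon))$ parameters. Zero error takes $D^2-1$ expectation values in the worst case and, for bipartite separability, $\Theta(D)$ on average.

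## Appendix A Two-qubit density matrix

*Proof of Lemma 1.* The map $\Gamma$ preserves volume and sends separable states to states. It therefore suffices to bound $\Pr[\det\sigma\le\eta]$ for an HS state $\sigma$.

In (1), $\det GG^\dagger$ is distributed as a product of independent Gamma variables of shapes $1,2,3,4$. The trace is Gamma of shape 16 and is independent of $\sigma$. This gives the known moments [23]

$$\mathbb E(\det\sigma)^s=\frac{\Gamma(16)}{\Gamma(16+4s)}\prod_{j=1}^4\frac{\Gamma(j+s)}{\Gamma(j)},$$

where $\Gamma(\cdot)$ is Euler's function. By Gauss's multiplication formula, $256\det\sigma$ has the same moments as $B_1B_2B_3$. Here the $B_j$ are independent Beta variables with parameters $(1,\frac{13}4)$, $(2,\frac52)$ and $(3,\frac74)$. Both random variables are bounded, so their laws agree.

The density of $B_1$ is at most $13/4$. Hence

$$\Pr[\det\sigma\le\eta]\le256\eta\cdot\tfrac{13}4\,\mathbb EB_2^{-1}\,\mathbb EB_3^{-1}=256\eta\cdot\tfrac{13}4\cdot\tfrac72\cdot\tfrac{15}8=5460\eta.\qquad∎$$

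## Appendix B Boundary of an entanglement class

*Proof of Lemma 2.* Both $\mathrm{int}\,K$ and $\Omega\setminus K$ are nonempty, so $\partial K$ meets $\Omega$. The boundary of a semialgebraic convex body is an analytic hypersurface on a dense open subset [7]. Let $\mathcal M$ be a connected component of the set of all such analytic points in $\Omega$.

The local filters form a connected group of analytic diffeomorphisms of $\Omega$ that preserve $K$. They therefore preserve $\mathcal M$.

Write one tangent hyperplane of $\mathcal M$ as $\{x:\mathrm{Tr}(Rx)=0\}$, with $R\ne0$ Hermitian. Its images under the filters are also tangent hyperplanes, and they are given by the matrices $F^\dagger RF$. If a traceless $A\ne0$ were tangent everywhere, we would have

$$\mathrm{Tr}(R\,FAF^\dagger)=0\quad\text{for every local }F.$$

On one party, the maps $x\mapsto FxF^\dagger$ span all real-linear maps of Hermitian matrices. This holds because every such map is a difference of completely positive maps, and invertible matrices are dense. Their tensor products then span all real-linear maps on the Hermitian matrices of the whole system. So the matrices $FAF^\dagger$ span that space, and $R=0$, a contradiction. ∎

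## Appendix C Lower bound on network size

*Proof of Theorem 2.* By Lemma 2, $\mathcal M$ is not flat, so it is curved on an open subset. The union of the boundaries of all classes in the task is a smooth hypersurface outside a set of dimension at most $n-2$. Choose a curved point of $\mathcal M$ outside that set. Near it, the label is constant on each side of $\mathcal M$, and the two labels differ.

Choose affine coordinates $(t,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which $K$ is locally $\{y\ge\varphi(t,z)\}$. After scaling, we may assume $1\le\partial_t^2\varphi\le2$ for $t\in[0,a]$ and $z$ in a fixed box. We take $a$ small enough that the description of the labels holds for $|y-\varphi|\le a^2$.

Fix $z$ and omit it. Put $M=3^N$ and $h=a/(16M)$, and consider the arc

$$\gamma(t)=(t,\varphi(t)-h^2).$$

A nonzero affine function has at most two zeros on this strictly convex arc. Taking the neurons in order, each one splits each current interval into at most three. So, apart from at most $M-1$ cut points, the activation pattern is locally constant along $\gamma$.

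The inputs with a given activation pattern form a convex set. All scores are affine on that set, so each predicted label occupies a convex part of it.

Divide $[0,a]$ into $2M$ intervals of length $8h$. At least $M$ of them have no interior cut point. Let $t_0$ be the midpoint of one of these. For $|t-t_0|\le2h$, the chord from $\gamma(t_0-3h)$ to $\gamma(t_0+3h)$ lies at least $\frac52h^2$ above $\gamma(t)$. Hence the strip

$$|t-t_0|\le2h,\qquad|y-\varphi(t)|\le h^2$$

has a single activation pattern.

For $|t-t_0|\le h$ and $0<u<h^2/4$, take the two points $(t\pm h,\varphi(t\pm h)-u)$. Both lie below the graph of $\varphi$. Their midpoint lies above it, by an amount between $h^2/4$ and $h^2$. All three points are in the strip, so by convexity at least one is misclassified.

Each of the three points is an injective, area-preserving function of $(t,u)$. The misclassified area in the strip is therefore at least

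$$\tfrac13\cdot2h\cdot\tfrac{h^2}4=\tfrac{h^3}6.$$

Summing over $M$ disjoint strips gives $a^3/(6\cdot16^3M^2)$. Integrating over $z$ proves the theorem. ∎

## Appendix D Adaptive measurements in the worst case

It suffices to treat one class $K$. The trace-one matrices consistent with a list of answers form an affine subspace, which we call a *flat*.

A flat $\mathcal A$ that meets $\mathrm{int}\,K$ lies in no supporting hyperplane of $K$. So $\mathcal M\cap\mathcal A$, if nonempty, is an analytic hypersurface of $\mathcal A$.

Call such a flat *hard* if $\mathcal M\cap\mathcal A$ has a nonempty, connected, relatively open subset $\Sigma$ to which no nonzero direction of $\mathcal A$ is everywhere tangent. By analyticity, every nonempty open part of $\Sigma$ then has the same property. By Lemma 2, the whole space is hard.

### D.1 One query

**Lemma 3.** *Let $\mathcal A$ be a hard flat of dimension $j\ge2$, and let $\ell$ be a nonconstant affine function on it. Then some level set of $\ell$ is hard.*

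*Proof.* The function $\ell$ is not constant on $\Sigma$, since otherwise $\Sigma$ would be flat. Take a point of $\Sigma$ where the differential of $\ell|_\Sigma$ is nonzero. Some direction in the level set of $\ell$ is transversal to $\Sigma$ there.

We can therefore choose affine coordinates $(u,t,y)\in\mathbb R^{j-2}\times\mathbb R\times\mathbb R$, with $t=\ell$, in which $K\cap\mathcal A$ is locally

$$y\ge\varphi(u,t),\qquad(u,t)\in U\times I.$$

Here $U\times I$ is an open box, and $\varphi$ is convex and analytic near its closure. Nearby points above the graph are in the relative interior of $K\cap\mathcal A$, which equals $\mathcal A\cap\mathrm{int}\,K$. So every level set with $t\in I$ meets $\mathrm{int}\,K$. If $j=2$, these level sets are already hard.

Suppose that $j>2$ and that none of them is hard. Then, for every $t\in I$, the space

$$\mathcal N(t)=\{a:\ a\cdot\nabla_u\varphi(u,t)\text{ is independent of }u\in U\}$$

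is nonzero. Since $\nabla_u^2\varphi$ is positive semidefinite, $\mathcal N(t)$ is the kernel of the smooth matrix $\int_U\nabla_u^2\varphi(u,t)\,du$. Shrink $I$ so that this matrix has constant rank. Then $\mathcal N(t)$ has a smooth basis.

Let $a(t)\in\mathcal N(t)$ be smooth, and write

$$a(t)\cdot\nabla_u\varphi(u,t)=\beta(t).\tag{5}$$

The full Hessian of $\varphi$ is positive semidefinite, and its quadratic form vanishes at $(a(t),0)$. It therefore annihilates this vector. In particular, $a(t)\cdot\partial_t\nabla_u\varphi=0$. Differentiating (5) in $t$ now gives

$$a'(t)\cdot\nabla_u\varphi(u,t)=\beta'(t).\tag{6}$$

Thus $a'(t)\in\mathcal N(t)$. A basis matrix $B(t)$ of $\mathcal N(t)$ then satisfies a linear equation $B'=BC(t)$, so its column space does not depend on $t$.

We may therefore take $a\ne0$ constant, and (6) shows that $\beta$ is constant too. The direction $(a,0,\beta)$ is then tangent to an open part of $\Sigma$. This contradicts the hardness of $\mathcal A$. ∎

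### D.2 A uniform error bound

*Proof of Theorem 3.* For a line $\mathcal A$, define

$$E_1(\mathcal A)=\min\{\mathrm{length}(\mathcal A\cap\mathrm{int}\,K),\ \mathrm{length}(\mathcal A\cap(\Omega\setminus K))\}.$$

For a flat of dimension $j\ge2$, define

$$E_j(\mathcal A)=\inf_\theta\int_{\mathbb R}E_{j-1}\big(\mathcal A\cap\{\langle\theta,x\rangle=t\}\big)\,dt,\tag{7}$$

where $\theta$ ranges over the unit directions of $\mathcal A$.

The two sets in $E_1$ are open, so Fatou's lemma shows that $E_1$ is lower semicontinuous. Inductively, the same lemma shows that the integral in (7) is lower semicontinuous in $(\mathcal A,\theta)$. The unit sphere is compact, so the infimum is attained and $E_j$ is lower semicontinuous.

A hard line passes from $\mathrm{int}\,K$ into $\Omega\setminus K$, so $E_1>0$ on it. Now let $\mathcal A$ be hard of dimension $j$, and let $\theta$ attain the infimum in (7). By Lemma 3 and induction, the integrand is positive at some $t$. By semicontinuity it is positive on an interval, so $E_j(\mathcal A)>0$.

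Consider a deterministic strategy with $j-1$ queries on a flat $\mathcal A$ of dimension $j$. We may assume that every query lowers the dimension, because extra answers can be ignored. The output is constant on each final line. By Fubini's theorem and induction, the strategy misclassifies states of $j$-dimensional volume at least $E_j(\mathcal A)$.

Apply this to the whole space, where $j-1=D^2-2$, and divide by the volume of $\Omega$. Averaging over the random seed extends the bound to randomized strategies. ∎

## Appendix E Adaptive measurements on average

This appendix proves Theorem 4. All implied constants are independent of $d_A$ and $d_B$.

### E.1 Upper bound

Assume $d_A\le d_B$ and put $s=d_A^{-2}\le\frac14$. Let

$$Z_0=(GG^\dagger)^\Gamma/D,\qquad f_k=\langle0|Z_0^k|0\rangle.$$

By local unitary invariance, $\mathbb EZ_0^k$ is a multiple of the identity. Wick's formula [24] then gives

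$$\mathbb Ef_k=\sum_{\pi\in S_k}d_A^{\,\#\pi+\#(\pi\gamma)-k-1}\;d_B^{\,\#\pi+\#(\pi\gamma^{-1})-k-1},\tag{8}$$

where $\gamma=(1\,2\cdots k)$ and $\#$ counts cycles. Both exponents are even and nonpositive. In particular, $\mathbb Ef_k\le k!$.

The exponent of $d_B$ vanishes exactly for the permutations that represent noncrossing partitions. For these, Banica and Nechita [24] show that $\#(\pi\gamma)$ is one plus the number of blocks of even size. Blocks of sizes $1,2,3,4,5$ thus contribute factors $1,1,s,s,s^2$.

All other terms of (8) are $O(1/D)$, because $d_B^2\ge D$. Counting noncrossing partitions gives

$$(\mathbb Ef_1,\dots,\mathbb Ef_5)=(1,\ 2,\ 4+s,\ 9+5s,\ 21+20s+s^2)+O(1/D).$$

Since $x(x^2-3x+2)^2=x^5-6x^4+13x^3-12x^2+4x$, the relevant combination is

$$\mathbb E(f_5-6f_4+13f_3-12f_2+4f_1)=-1+3s+s^2+O(1/D)\le-\tfrac3{16}+O(1/D).\tag{9}$$

It remains to show concentration. We have

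$$df_k=\mathrm{Tr}(R_k\,dZ_0),\qquad R_k=\sum_{i+j=k-1}Z_0^i|0\rangle\langle0|Z_0^j.$$

The partial transpose is self-adjoint and preserves the Frobenius norm. Hence

$$|\nabla_Gf_k|\le2\|R_k\|_F\,\|G\|_{\rm op}/D.$$

Jensen's inequality gives $\|Z_0^i|0\rangle\|^{2p}\le f_{2ip}$ for integers $p\ge1$. So every fixed moment of $\|R_k\|_F$ is bounded. Every fixed $L^p$ norm of $\|G\|_{\rm op}$ is $O(\sqrt D)$.

The Gaussian inequality $\|f-\mathbb Ef\|_{L^6}\le C\|\nabla f\|_{L^6}$ [25] now yields $\|f_k-\mathbb Ef_k\|_{L^6}=O(D^{-1/2})$. A deviation of $f_k$ by any fixed amount therefore has probability $O(D^{-3})$. The same holds for the deviation of $\mathrm{Tr}\,GG^\dagger/D^2$ from 1, because the trace is Gamma of shape $D^2$.

Finally, $Z=Z_0D^2/\mathrm{Tr}\,GG^\dagger$. Equation (9) thus gives

$$\Pr[v^\dagger Zv\ge0]=O(D^{-3}).$$

The expected number of queries is at most $4D+1+D^2\cdot O(D^{-3})$.

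### E.2 Lower bound

We use three published results.

- **Gurvits–Barnum [26].** A bipartite trace-one Hermitian matrix $\sigma$ with $\|\sigma-\mathbb 1/D\|_F\le1/D$ is a separable state.
- **Klartag–Lehec [27].** The slicing theorem, in its equivalent form for measures, says that a log-concave probability density on $\mathbb R^m$ with identity covariance is at most $C^m$, for an absolute constant $C$.
- **Grünbaum's inequality [28].** A log-concave probability density gives mass at least $1/e$ to each half-space containing its mean.

*Step 1: one fixed query.* Put $\xi=D^2(\rho-\mathbb 1/D)$. Let $A$ be traceless, with $\|A\|_F=1$ and eigenvalues $a_i$. In the eigenbasis of $A$, the diagonal of $\rho$ is $g_i/\sum_jg_j$, where the $g_i$ are independent Gamma variables of shape $D$. This vector is Dirichlet, so $\mathrm{Tr}(A\xi)$ has mean zero and variance $D^3/(D^2+1)\ge D/2$.

The sum $\sum_jg_j$ has mean $D^2$ and is independent of the normalized vector. Jensen's inequality gives

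$$\mathbb Ee^{\mathrm{Tr}(A\xi)/4}\le\mathbb Ee^{\sum_ia_ig_i/4}=\prod_i(1-a_i/4)^{-D}\le e^{D/16}.$$

Consequently,

$$\Pr[\mathrm{Tr}(A\xi)\ge t]\le e^{-t/8}\qquad(t\ge D/2).\tag{10}$$

*Step 2: several fixed queries.* Take $m\le D$ orthonormal traceless matrices $A_i$. Let $g$ be the joint density of the values $\mathrm{Tr}(A_i\xi)$. It is a marginal of the uniform measure on a convex body, so it is log-concave. By Step 1 and the slicing theorem, $\sup g\le(C/\sqrt D)^m$.

For $|y|\ge D$, let $B=\{z:z\cdot y\ge0\}$. Equation (10), log-concavity and Grünbaum's inequality give

$$e^{-|y|/16}\ge2^{-m}\int_Bg\!\left(\frac{y+z}2\right)dz\ge2^{-m}\int_B\sqrt{g(y)g(z)}\,dz\ge\frac{2^{-m}}e\sqrt{\frac{g(y)}{\sup g}}.$$

Hence, uniformly in the choice of the $A_i$,

$$g(y)\le(C_1/\sqrt D)^m\,e^{-|y|/8}\qquad(|y|\ge D).\tag{11}$$

*Step 3: adaptive queries.* Fix the random seed of a strategy. By Gram–Schmidt, and by adding unused queries, we may assume that its first $m$ queries are orthonormal and traceless. Let $y$ be the vector of values $\mathrm{Tr}(A_i\xi)$.

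By Fubini's theorem, the density of $y$ at a point is the normalized volume of the corresponding slice of the state space. This equals $g(y)$ for the queries made along that transcript. So (11) applies to it, and

$$\Pr[|y|>D]\le(C_1/\sqrt D)^m\,e^{-D/16}\int_{\mathbb R^m}e^{-|y|/16}\,dy\le C_2^m\,e^{-D/16}.$$

The last step uses $m\le D$ and the value $16^m m!\,\omega_m\le(C\sqrt m)^m$ of the integral, where $\omega_m$ is the volume of the unit ball.

Take $m=\lfloor c_0D\rfloor$ with $c_0$ small. For large $D$, the probability above is at most $1/4$. By E.1, $\rho$ is entangled with probability at least $3/4$. So, with probability at least $1/2$, the state is entangled and $|y|\le D$.

In that event, the Gurvits–Barnum theorem shows that

$$\sigma=\mathbb 1/D+D^{-2}\sum_{i=1}^my_iA_i$$

is a separable state. It produces the same first $m$ answers as $\rho$. A strategy that never errs cannot have stopped, so $Q\ge m/2$. For bounded $D$, at least one query is needed, and we decrease $c$ accordingly. ∎
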